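\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage[all]{xy}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
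\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\CF}{\mathrm{CF}}

\numberwithin{equation}{section}

\title[Euler characteristics of centric fusion categories]
{Euler characteristics of centric fusion categories\\
and a conjecture of Jacobsen and M\o ller}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Fix a prime $p$ and a finite group $G$. Jacobsen and M\o ller conjectured that
the centric fusion category of $G$ at $p$ and its quotient by inner
automorphisms have the same Euler characteristic. We prove this for every
saturated fusion system. The main step is a formula for the Euler
characteristic of the centric linking system of an arbitrary centralizer.
It also provides a class equation and a version of Frobenius' theorem on the
solutions of $x^n=1$ for fusion systems.
\end{abstract}

\maketitle

\section{Introduction}

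Let $\cA$ be a finite category in which every endomorphism is invertible.
The matrix $(|\Mor_{\cA}(a,b)|)$, indexed by the isomorphism classes of
objects, is then invertible over $\Q$. The sum of the entries of its inverse is
the Euler characteristic $\chi(\cA)$ in the sense of Leinster \cite{Leinster}.
For a poset this is the Euler characteristic of the order complex, and for a
finite group it is the reciprocal of the order.

The $p$-local theory of a finite group $G$ supplies many such categories.
The fusion system $\cF$ of $G$ has as objects the subgroups of a Sylow
$p$-subgroup $S$, and as morphisms the maps induced by conjugation in $G$.
Dividing out the inner automorphisms of the target, one obtains its exterior
quotient, or orbit category, $\cO(\cF)$. Jacobsen and M\o ller \cite{JM} studied
the Euler characteristics of these and related categories. They showed that the
full subcategories of $\cF$ and $\cO(\cF)$ on the non-trivial subgroups have
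the same Euler characteristic. Of particular importance in the theory of fusion
systems are the smaller subcategories $\cF^c$ and $\cO(\cF^c)$ on the centric
subgroups. Here explicit computations led them to expect the following.

\begin{conj}[Jacobsen--M\o ller] \label{conj:JM}
If $\cF$ is the fusion system of a finite group, then
$\chi(\cF^c) = \chi(\cO(\cF^c))$.
\end{conj}

For example, let $G = A_6$ and $p=2$. The centric subgroups are the dihedral
group $S$ and its three subgroups of order $4$. Listing first $S$, then the
cyclic subgroup and then the two four-groups, the row sums of the inverse
matrices give
\[
\chi(\cF^c) = \frac14 + \frac14 - \frac1{12} - \frac1{12} = \frac13,
\qquad
\chi(\cO(\cF^c)) = 1 + 0 - \frac13 - \frac13 = \frac13.
\]
So the equality does not hold term by term. Gelvin and M\o ller \cite{GM} have
explained several identities from \cite{JM} by homotopy equivalences of nerves.
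The nerves of $\cF^c$ and $\cO(\cF^c)$, however, need not be homotopy
equivalent (see Remark \ref{rem:homotopy}). To our knowledge the conjecture has
remained open.

We will prove it for every saturated fusion system $\cF$ over a finite
$p$-group $S$, including the exotic ones, which do not come from a finite group.
Write $\lambda(\cF)$ for the Euler characteristic of the centric linking system
of $\cF$. This rational number has an elementary description in terms of $\cF$
(Definition \ref{def:unit}). We show in Theorem \ref{thm:class-equation} that
\begin{equation} \label{eqn:intro-class}
\chi(\cF^c) = \sum_{x} \lambda(C_{\cF}(x)) = \chi(\cO(\cF^c)),
\end{equation}
where $x$ runs through fully centralized representatives of the $\cF$-conjugacy
classes of elements of $S$.

The first equality in \eqref{eqn:intro-class} is a counting argument. The
second follows from a more general result (Theorem \ref{thm:centralizers}):
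for every fully centralized subgroup $E$ of $S$ one has
\begin{equation} \label{eqn:intro-centralizer}
\lambda(C_{\cF}(E)) = -\sum_{[R]}
\frac{\widetilde{\chi}(\cS_p(\Out_{\cF}(R)))}{|\Out_{\cF}(R)|}
\cdot \frac{|\Hom_{\cF}(E,R)|}{|R|}.
\end{equation}
The sum is over the conjugacy classes of centric radical subgroups of $\cF$,
and $\widetilde{\chi}(\cS_p(\Gamma))$ is the reduced Euler characteristic of the
poset of non-trivial $p$-subgroups of $\Gamma$. This is an analogue of Brown's
formula \cite{Brown82} for the Euler characteristics of centralizers in a
discrete group. Its closest relative for fusion systems is the theorem of Broto,
Levi and Oliver \cite[Theorem 6.3]{BLO} that identifies classifying spaces of
centralizers with mapping spaces. That theorem concerns $p$-completed spaces,
whereas \eqref{eqn:intro-centralizer} is an identity of rational numbers.

The difficulty with \eqref{eqn:intro-centralizer} is that, for a centric radical
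subgroup $R$ containing $E$, the group $EC_R(E)$ need not be centric. One has to
show that the contributions of such non-centric subgroups cancel. We use two
ingredients. The first is an injective mark map on formal combinations of
\emph{all} subgroups of $S$, together with its compatibility with centralizers
and normalizers. This reduces the cancellation at a given subgroup to a question
about its normalizer. The second is the fact that the difficulty disappears when
$E$ is weakly closed, as it is in its own normalizer. The proofs use neither the
existence of linking systems nor the classification of finite simple groups.\\

In \S \ref{sec:marks} we set up the mark map and its two compatibilities.
In \S \ref{sec:centralizers} we determine the weighting of the centric orbit
category and prove \eqref{eqn:intro-centralizer}, first for weakly closed
subgroups and then in general. In \S \ref{sec:conjecture} we deduce
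\eqref{eqn:intro-class}, and with it Conjecture \ref{conj:JM} and the analogue
of Frobenius' theorem.

\subsection*{Notation and conventions}
Throughout, $p$ is a prime, $S$ is a finite $p$-group and $\cF$ is a saturated
fusion system over $S$. We write $c_g$ for conjugation by $g$. The largest normal
$p$-subgroup of a finite group $\Gamma$ is $O_p(\Gamma)$. The reduced Euler
characteristic of the empty poset is $-1$.

\section{The mark map} \label{sec:marks}

\subsection{Fusion systems}
Our references for fusion systems are \cite{AKO} and \cite{BLO}. A subgroup
$E \leq S$ is \emph{fully centralized} (resp.\ \emph{fully normalized}) if
$|C_S(E)|$ (resp.\ $|N_S(E)|$) is maximal in the $\cF$-conjugacy class of $E$.
It is \emph{weakly closed} if it is the only member of this class.

The centralizer $C_{\cF}(E)$ is the fusion system over $C_S(E)$ whose morphisms
$U \to V$ are those that extend to a morphism $EU \to EV$ in $\cF$ which is the
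identity on $E$. Such an extension is unique. The normalizer $N_{\cF}(E)$ is
defined over $N_S(E)$ in the same way, except that the extension is only
required to map $E$ onto $E$. In particular, $E$ is weakly closed in
$N_{\cF}(E)$.

A subgroup $P$ is \emph{centric} if $C_S(P') \leq P'$ for every $\cF$-conjugate
$P'$ of $P$. It suffices to check this for one fully centralized $P'$. Centric
subgroups are fully centralized, and their overgroups are centric. We call $P$
\emph{radical} if $O_p(\Out_{\cF}(P)) = 1$.

We will use the following facts, for which see
\cite[Definition 1.2 and Propositions A.2, A.6 and A.8]{BLO}.
\begin{itemize}
\item[(F1)] If $E$ is fully centralized, then every isomorphism
$\varphi: E' \to E$ in $\cF$ extends to a morphism in $\cF$ defined on
\[
\{g \in N_S(E') \mid \varphi c_g \varphi^{-1} \in \Aut_S(E)\}.
\]
This group contains $E'C_S(E')$.
\item[(F2)] If $E$ is fully normalized, then it is fully centralized and
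$\Aut_S(E)$ is a Sylow $p$-subgroup of $\Aut_{\cF}(E)$. Moreover, for every
conjugate $E'$ of $E$ there is a morphism $N_S(E') \to N_S(E)$ in $\cF$ that
maps $E'$ onto $E$.
\item[(F3)] The system $C_{\cF}(E)$ is saturated if $E$ is fully centralized, and
$N_{\cF}(E)$ is saturated if $E$ is fully normalized.
\item[(F4)] If $P \leq Q$ are centric and $\psi, \psi' \in \Hom_{\cF}(Q,S)$ agree
on $P$, then $\psi = \psi' c_z$ for some $z \in Z(P)$.
\end{itemize}
It follows from (F1) that conjugate fully centralized subgroups have isomorphic
centralizer systems. The next two lemmas are standard (compare
\cite[Proposition 2.5]{BLO}), and we include the short proofs.

\begin{lemma} \label{lem:in-centralizer}
Let $E$ be fully centralized, put $\cC := C_{\cF}(E)$ and let $U \leq C_S(E)$.
\begin{enumerate}
\item[(i)] There is a $\cC$-conjugate $U'$ of $U$ such that $EU'$ is fully
centralized in $\cF$. Then $U'$ is fully centralized in $\cC$ and
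$C_{\cC}(U') = C_{\cF}(EU')$.
\item[(ii)] The group $U$ is centric in $\cC$ if and only if $Z(E) \leq U$ and
$EU$ is centric in $\cF$. In this case $Z(EU) = Z(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\psi \in \Hom_{\cF}(EU,S)$ with fully centralized image. By (F1) the
inverse of $\psi|_E$ extends to a morphism $\beta$ on $\psi(E)C_S(\psi(E))$.
Then $\beta\psi$ is the identity on $E$, so $U' := \beta\psi(U)$ is
$\cC$-conjugate to $U$. Since $\beta$ embeds $C_S(\psi(EU))$ into $C_S(EU')$, the
group $EU'$ is fully centralized. For every $\cC$-conjugate $U''$ of $U$ the
group $EU''$ is $\cF$-conjugate to $EU$, and $C_{C_S(E)}(U'') = C_S(EU'')$.
Hence $U'$ is fully centralized in $\cC$. The equality of the two centralizer
systems holds by definition.

Both conditions in (ii) are invariant under $\cC$-conjugation, so we may assume
that $U = U'$. The group $T := C_S(EU)$ contains $Z(E)$. Now $U$ is centric in
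$\cC$ if and only if $T \leq U$, whereas $EU$ is centric in $\cF$ if and only if
$T \leq EU \cap C_S(E) = Z(E)U$. This gives the equivalence. If the conditions
hold, both centres are equal to $T$.
\end{proof}

\begin{lemma} \label{lem:in-normalizer}
Let $E$ be fully normalized, put $\cN := N_{\cF}(E)$ and let
$E \leq Q \leq N_S(E)$. There is an $\cN$-conjugate $Q'$ of $Q$ that is fully
centralized in both $\cF$ and $\cN$, and $C_{\cN}(Q') = C_{\cF}(Q')$.
\end{lemma}

\begin{proof}
Choose $\psi \in \Hom_{\cF}(Q,S)$ with fully centralized image. By (F2) there is
a morphism $\alpha: N_S(\psi(E)) \to N_S(E)$ with $\alpha\psi(E) = E$. Its domain
contains $\psi(Q)C_S(\psi(Q))$. Thus $Q' := \alpha\psi(Q)$ is $\cN$-conjugate to
$Q$ and fully centralized in $\cF$. The other assertions follow because every
$\cN$-conjugate of $Q$ contains $E$, so that its centralizer in $S$ lies in
$N_S(E)$.
\end{proof}

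\subsection{Marks}
Let $B(\cF)$ be the $\Q$-vector space with basis the $\cF$-conjugacy classes
$[R]$ of subgroups of $S$. We write its elements as
$v = \sum_{[R]} v(R)[R]$. Let $\CF(\cF)$ be the space of $\Q$-valued functions
on the subgroups of $S$ that are constant on $\cF$-conjugacy classes.

\begin{definition}
The \emph{mark map} is the linear map
\[
\Phi: B(\cF) \longrightarrow \CF(\cF), \qquad
\Phi([R])(P) = \frac{|\Hom_{\cF}(P,R)|}{|R|}.
\]
\end{definition}

If $\cF$ is the fusion system of a finite group $G$, then $\Phi([R])(P)$ is
Burnside's mark $|(G/R)^P|$ divided by $|C_G(P)|$.

\begin{lemma} \label{lem:marks}
The mark map is bijective. More precisely, let $\cX$ be a set of subgroups of $S$
that is closed under $\cF$-conjugation and overgroups.
\begin{enumerate}
\item[(i)] Two elements $v, v' \in B(\cF)$ have the same coefficients on $\cX$ if
and only if $\Phi(v)$ and $\Phi(v')$ agree on $\cX$.
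\item[(ii)] For each $f \in \CF(\cF)$ there is a unique $v \in B(\cF)$ supported
on $\cX$ such that $\Phi(v)$ and $f$ agree on $\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Phi([R])(P) \neq 0$ if and only if $P$ is conjugate to a subgroup of
$R$. So the values of $\Phi(v)$ on $\cX$ involve only the coefficients of $v$ on
$\cX$. If the classes in $\cX$ are listed by increasing order, the matrix
relating the two is triangular with non-zero diagonal entries.
\end{proof}

\subsection{Passage to centralizers and normalizers}
We fix a representative $R$ in each conjugacy class of subgroups. Let $E$ be
fully centralized. For each $\varphi \in \Hom_{\cF}(E,S)$ we use (F1) to choose a
morphism $\beta_{\varphi}$ on $\varphi(E)C_S(\varphi(E))$ that extends
$\varphi^{-1}$. We define a linear map $b_E: B(\cF) \to B(C_{\cF}(E))$ by
\begin{equation} \label{eqn:def-b}
b_E([R]) := \sum_{\varphi \in \Hom_{\cF}(E,R)}
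\frac{|C_R(\varphi(E))|}{|R|} \, \big[\beta_{\varphi}(C_R(\varphi(E)))\big].
\end{equation}
We also define $r_E: \CF(\cF) \to \CF(C_{\cF}(E))$ by $r_E(f)(U) := f(EU)$.

\begin{prop} \label{prop:centralizer-square}
For every fully centralized subgroup $E$ the square
\[
\xymatrix{
B(\cF) \ar[r]^-{b_E} \ar[d]_{\Phi} & B(C_{\cF}(E)) \ar[d]^{\Phi} \\
\CF(\cF) \ar[r]^-{r_E} & \CF(C_{\cF}(E))
}
\]
commutes. In particular, $b_E$ does not depend on the choices made.
\end{prop}

\begin{proof}
Let $U \leq C_S(E)$ and $\varphi \in \Hom_{\cF}(E,R)$. A morphism
$\psi: EU \to R$ in $\cF$ that extends $\varphi$ maps $U$ into
$C_R(\varphi(E))$. The assignment $\psi \mapsto \beta_{\varphi}\psi|_U$ is a
bijection from the set of these extensions onto
\[
\Hom_{C_{\cF}(E)}\big(U, \beta_{\varphi}(C_R(\varphi(E)))\big).
\]
Its inverse extends a morphism by the identity on $E$ and composes it with
$\beta_{\varphi}^{-1}$. Summing over $\varphi$, we obtain
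$\Phi(b_E([R]))(U) = |\Hom_{\cF}(EU,R)|/|R|$, as required. The last assertion
follows from the injectivity of $\Phi$.
\end{proof}

The corresponding construction for normalizers shows that each coefficient of
an element of $B(\cF)$ can be computed locally.

\begin{prop} \label{prop:locality}
Let $E$ be fully normalized and put $\cN := N_{\cF}(E)$. Suppose that
$v \in B(\cF)$ and $v' \in B(\cN)$ satisfy $\Phi(v)(Q) = \Phi(v')(Q)$ whenever
$E \leq Q \leq N_S(E)$. Then $v(E) = v'(E)$.
\end{prop}

\begin{proof}
For each $\cF$-conjugate $E'$ of $E$ choose
$\alpha_{E'}: N_S(E') \to N_S(E)$ as in (F2). Define a linear map
$n_E: B(\cF) \to B(\cN)$ by
\[
n_E([R]) := \sum_{E'} \frac{|N_R(E')|}{|R|} \, \big[\alpha_{E'}(N_R(E'))\big],
\]
where $E'$ runs through the conjugates of $E$ contained in $R$.
Let $E \leq Q \leq N_S(E)$. A morphism $\psi: Q \to R$ with $\psi(E) = E'$ has
its image in $N_R(E')$. Composition with $\alpha_{E'}$ identifies the set of
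these morphisms with $\Hom_{\cN}(Q, \alpha_{E'}(N_R(E')))$. Summing over $E'$, we
find that
\[
\Phi(n_E(v))(Q) = \Phi(v)(Q) = \Phi(v')(Q).
\]
By Lemma \ref{lem:marks}(i), applied to the overgroups of $E$ in $\cN$, the
coefficient of $[E]$ in $n_E(v)$ is $v'(E)$. On the other hand, $R$ is a
$p$-group, so $N_R(E') = E'$ holds only for $E' = R$. The coefficient of $[E]$ in
$n_E([R])$ is therefore $1$ if $[R] = [E]$ and $0$ otherwise. Thus the
coefficient of $[E]$ in $n_E(v)$ is also $v(E)$.
\end{proof}

\section{Euler characteristics of centralizers} \label{sec:centralizers}

\subsection{Weightings}
Let $\cA$ be a finite category in which every endomorphism is invertible. Its
\emph{weighting} is the unique function $k$ on the isomorphism classes of objects
such that
\[
\sum_{[b]} |\Mor_{\cA}(a,b)| \, k(b) = 1
\]
for every object $a$. One has $\chi(\cA) = \sum_{[b]} k(b)$; see
\cite[\S\S 1--2]{Leinster}.

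The category $\cF^c$ is the full subcategory of $\cF$ on the centric subgroups.
The category $\cO := \cO(\cF^c)$ has the same objects, and its morphism sets are
\[
\Mor_{\cO}(P,R) = \Inn(R) \backslash \Hom_{\cF}(P,R).
\]
If $P$ is centric, the stabilizer in $R$ of a morphism $\varphi: P \to R$ is
$Z(\varphi(P))$. Hence
\begin{equation} \label{eqn:orbit-count}
|\Mor_{\cO}(P,R)| = |Z(P)| \cdot \Phi([R])(P).
\end{equation}

\begin{definition} \label{def:unit}
We let $u_{\cF} \in B(\cF)$ be the unique element that is supported on the
centric subgroups and satisfies $\Phi(u_{\cF})(P) = |Z(P)|^{-1}$ for every centric
$P$. We put
\[
\lambda(\cF) := \Phi(u_{\cF})(1) = \sum_{[R]} \frac{u_{\cF}(R)}{|R|}.
\]
\end{definition}

The element $u_{\cF}$ exists by Lemma \ref{lem:marks}(ii). By
\eqref{eqn:orbit-count} its coefficients form the weighting of $\cO$, so that
\begin{equation} \label{eqn:chi-orbit}
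\chi(\cO(\cF^c)) = \sum_{[R]} u_{\cF}(R).
\end{equation}

\begin{remark}
The element $u_{\cF}$ is the identity of the rational Burnside ring of $\cF$ in
the sense of D\'iaz and Libman \cite{DL}. In that ring only the marks at centric
subgroups are considered. We will determine all the others.

Let $\cL$ be the centric linking system of $\cF$, which exists by a theorem of
Chermak \cite{Chermak}. By the definition of a linking system we have
$|\Mor_{\cL}(P,R)| = |Z(P)| \cdot |\Hom_{\cF}(P,R)|$. Thus
$R \mapsto u_{\cF}(R)/|R|$ is the weighting of $\cL$, and
$\lambda(\cF) = \chi(\cL)$. This interpretation is not used below.
\end{remark}

For finite groups, formulas of the following type are due to Jacobsen and
M\o ller \cite{JM}. We give a proof that applies to every saturated fusion system.

\begin{prop} \label{prop:weighting}
For every centric subgroup $P$ we have
\[
u_{\cF}(P) = -\frac{\widetilde{\chi}(\cS_p(\Out_{\cF}(P)))}{|\Out_{\cF}(P)|}.
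\]
In particular, $u_{\cF}$ is supported on the centric radical subgroups, and its
coefficients lie in $\Z_{(p)}$.
\end{prop}

\begin{proof}
We may assume that $P$ is fully normalized. Put $\Gamma := \Out_{\cF}(P)$. For
centric $R$, this group acts on $X_R := \Mor_{\cO}(P,R)$ by precomposition. The
class of $\alpha \in \Aut_{\cF}(P)$ fixes the class of $\varphi$ if and only if
$\varphi\alpha\varphi^{-1} \in \Aut_R(\varphi(P))$. So the stabilizer of the class
of $\varphi$ is isomorphic to $N_R(\varphi(P))/\varphi(P)$. This is a $p$-group,
and it is trivial if and only if $\varphi$ is an isomorphism.

We claim that every $p$-subgroup $A$ of $\Gamma$ satisfies
\begin{equation} \label{eqn:fixed-points}
\sum_{[R]} u_{\cF}(R) \, |X_R^A| = 1.
\end{equation}
By (F2) we may assume that $A = \Out_Q(P)$ with $P \leq Q \leq N_S(P)$. Consider
the restriction map $\Mor_{\cO}(Q,R) \to X_R^A$. It is injective by (F4), since
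$\psi' c_z = c_{\psi'(z)} \psi'$. If the class of $\varphi$ is fixed by $A$, then
$\varphi$ extends to some $\psi: Q \to S$ by (F1). Each element of $\psi(Q)$ acts
on $\varphi(P)$ like an element of $N_R(\varphi(P))$. As
$C_S(\varphi(P)) \leq \varphi(P)$, this forces $\psi(Q) \leq R$. The restriction
map is therefore bijective, and \eqref{eqn:fixed-points} is the defining equation
of the weighting of $\cO$ at $Q$.

Let $\mu$ be the M\"obius function of the poset of all $p$-subgroups of $\Gamma$.
Since the stabilizers $\Gamma_x$ are $p$-groups, we have
\[
\sum_A \mu(1,A) \, |X_R^A| = \sum_{x \in X_R} \sum_{A \leq \Gamma_x} \mu(1,A)
= |\{x \in X_R \mid \Gamma_x = 1\}|.
\]
This number is $|\Gamma|$ if $[R] = [P]$ and $0$ otherwise. Multiplying by
$u_{\cF}(R)$, summing over $[R]$ and using \eqref{eqn:fixed-points}, we get
\[
|\Gamma| \, u_{\cF}(P) = \sum_A \mu(1,A) = -\widetilde{\chi}(\cS_p(\Gamma)).
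\]
The last step is Hall's expression for $\mu$ as an alternating count of chains.

Finally, $\cS_p(\Gamma)$ is contractible if $O_p(\Gamma) \neq 1$
\cite[Proposition 2.4]{Quillen}, and its reduced Euler characteristic is always
divisible by the $p$-part of $|\Gamma|$ \cite{Brown75}. This gives the remaining
assertions.
\end{proof}

\subsection{Weakly closed subgroups}
The following lemma is a variant of a familiar property of centric radical
subgroups with respect to normal subsystems (compare \cite[Lemma 1.20]{AOV}).

\begin{lemma} \label{lem:weakly-closed}
Let $E$ be weakly closed and let $R \geq E$ be centric and radical. Then
$EC_R(E)$ is centric.
\end{lemma}

\begin{proof}
Put $Q := EC_R(E)$. Every $\psi \in \Hom_{\cF}(R,S)$ maps $E$ onto itself, so
$\psi(Q) = EC_{\psi(R)}(E)$. In particular, $Q$ is invariant under
$\Aut_{\cF}(R)$ and normal in $R$. By (F2) we may replace $R$ by a conjugate and
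assume that $Q$ is fully normalized. It then suffices to show that $T := C_S(Q)$
lies in $Q$. Note that $R$ normalizes $T$ and that
$T \cap R \leq C_R(E) \leq Q$.

The elements of $\Aut_{\cF}(R)$ that act trivially on both $Q$ and $R/Q$ form a
normal $p$-subgroup. Since $R$ is radical, they are inner automorphisms. Let
$s \in N_T(R)$. Then $s$ centralizes $Q$, and $[s,R] \leq T \cap R \leq Q$. Hence
$s$ induces an inner automorphism of $R$, that is, $s \in RC_S(R) = R$. It follows
that $N_{RT}(R) = R N_T(R) = R$. As $RT$ is a $p$-group, we conclude that
$T \leq R$, and so $T \leq Q$.
\end{proof}

\begin{prop} \label{prop:weakly-closed}
If $E$ is weakly closed, then $\Phi(u_{\cF})(E) = \lambda(C_{\cF}(E))$.
\end{prop}

\begin{proof}
Put $\cC := C_{\cF}(E)$ and $v := b_E(u_{\cF})$. Let $R$ be centric and radical
and let $\varphi \in \Hom_{\cF}(E,R)$. Then $\varphi(E) = E \leq R$. The subgroup
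$U := \beta_{\varphi}(C_R(E))$ in \eqref{eqn:def-b} contains $Z(E)$, and
$EU = \beta_{\varphi}(EC_R(E))$ is centric by Lemma \ref{lem:weakly-closed}. Thus
$U$ is centric in $\cC$ by Lemma \ref{lem:in-centralizer}(ii). In view of
Proposition \ref{prop:weighting}, this shows that $v$ is supported on the centric
subgroups of $\cC$.

Now let $U$ be any centric subgroup of $\cC$. Proposition
\ref{prop:centralizer-square} and Lemma \ref{lem:in-centralizer}(ii) give
\[
\Phi(v)(U) = \Phi(u_{\cF})(EU) = |Z(EU)|^{-1} = |Z(U)|^{-1}.
\]
Hence $v = u_{\cC}$. Applying Proposition \ref{prop:centralizer-square} at the
trivial subgroup, we obtain
$\Phi(u_{\cF})(E) = \Phi(u_{\cC})(1) = \lambda(\cC)$.
\end{proof}

\begin{remark}
Lemma \ref{lem:weakly-closed} is false for general $E$. Let $p$ be odd and let
$\cF$ be the fusion system of $\mathrm{Sp}_4(p)$. The unipotent radicals of the
two standard maximal parabolic subgroups are an extraspecial group $R$ and an
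abelian group $A$, both of order $p^3$. The group $R$ is centric and radical.
If $E$ is generated by an element of $R \cap A$ outside $Z(R)$, then
$EC_R(E) = R \cap A$. This group is centralized by $A$ and so is not centric.
The next theorem says that such terms of \eqref{eqn:def-b} always cancel in
$b_E(u_{\cF})$.
\end{remark}

\subsection{Arbitrary subgroups}
Combined with Proposition \ref{prop:weighting}, the following result gives formula
\eqref{eqn:intro-centralizer}.

\begin{theorem} \label{thm:centralizers}
For every fully centralized subgroup $E$ of $S$ we have
\[
\Phi(u_{\cF})(E) = \lambda(C_{\cF}(E))
\qquad \text{and} \qquad
b_E(u_{\cF}) = u_{C_{\cF}(E)}.
\]
\end{theorem}

\begin{proof}
Define $g_{\cF} \in \CF(\cF)$ by $g_{\cF}(P) := \lambda(C_{\cF}(P'))$, where $P'$
is any fully centralized conjugate of $P$. By Lemma \ref{lem:marks} there is a
unique $v_{\cF} \in B(\cF)$ with $\Phi(v_{\cF}) = g_{\cF}$. The first assertion
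is that $v_{\cF} = u_{\cF}$.

If $P$ is centric, then $C_{\cF}(P)$ is the fusion system of the abelian group
$Z(P)$, and so $g_{\cF}(P) = |Z(P)|^{-1}$. By Lemma \ref{lem:marks}(i), the
elements $v_{\cF}$ and $u_{\cF}$ have the same coefficients at all centric
subgroups. It remains to prove that $v_{\cF}(E) = 0$ if $E$ is not centric. We use
induction on $|S:E|$, for all saturated fusion systems simultaneously. There is
nothing to prove if $E = S$.

We may assume that $E$ is fully normalized. Then $C_S(E) \not\leq E$, so $E$ is
not centric in $\cN := N_{\cF}(E)$ either. By Lemma \ref{lem:in-normalizer} we
have $g_{\cF}(Q) = g_{\cN}(Q)$ whenever $E \leq Q \leq N_S(E)$. Proposition
\ref{prop:locality} therefore yields
\begin{equation} \label{eqn:reduction}
v_{\cF}(E) = v_{\cN}(E).
\end{equation}
Let $E < Q \leq N_S(E)$. Then $v_{\cN}(Q) = u_{\cN}(Q)$: if $Q$ is centric in
$\cN$, this was shown above, and otherwise both sides vanish by the induction
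hypothesis. Since $E$ is weakly closed in $\cN$, only overgroups of $E$ contribute
to a mark at $E$. As $u_{\cN}(E) = 0$, we obtain
\[
\lambda(C_{\cN}(E)) - \Phi(u_{\cN})(E) = \Phi(v_{\cN} - u_{\cN})(E)
= v_{\cN}(E) \cdot \frac{|\Aut_{\cN}(E)|}{|E|}.
\]
The left-hand side vanishes by Proposition \ref{prop:weakly-closed}, applied to
$\cN$. So $v_{\cF}(E) = 0$ by \eqref{eqn:reduction}, and the induction is complete.

Now let $E$ be fully centralized and put $\cC := C_{\cF}(E)$. Lemma
\ref{lem:in-centralizer}(i) says that $r_E(g_{\cF}) = g_{\cC}$. By Proposition
\ref{prop:centralizer-square} and the first assertion, for both $\cF$ and $\cC$,
we have
\[
\Phi(b_E(u_{\cF})) = r_E(g_{\cF}) = g_{\cC} = \Phi(u_{\cC}).
\]
The second assertion follows because $\Phi$ is injective.
\end{proof}

\section{The conjecture of Jacobsen and M\o ller} \label{sec:conjecture}

\subsection{A class equation}
We fix a set $X$ of representatives of the $\cF$-conjugacy classes of elements of
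$S$ such that $\langle x \rangle$ is fully centralized for each $x \in X$. We
abbreviate $C_{\cF}(\langle x \rangle)$ to $C_{\cF}(x)$.

\begin{theorem} \label{thm:class-equation}
For every saturated fusion system $\cF$ we have
\[
\chi(\cF^c) = \sum_{x \in X} \lambda(C_{\cF}(x)) = \chi(\cO(\cF^c)).
\]
In particular, Conjecture \ref{conj:JM} holds.
\end{theorem}

\begin{proof}
The morphisms $\langle x \rangle \to R$ in $\cF$ correspond to the elements of $R$
that are conjugate to $x$. Hence
$\sum_{x \in X} \Phi([R])(\langle x \rangle) = 1$ for every $R \leq S$. By
\eqref{eqn:chi-orbit} and Theorem \ref{thm:centralizers} we get
\[
\chi(\cO(\cF^c)) = \sum_{[R]} u_{\cF}(R)
= \sum_{x \in X} \Phi(u_{\cF})(\langle x \rangle)
= \sum_{x \in X} \lambda(C_{\cF}(x)).
\]

For the other equality we write down the weighting of $\cF^c$. Put
$\cC_x := C_{\cF}(x)$ and $u_x := u_{\cC_x}$. By Lemma
\ref{lem:in-centralizer}(ii), a subgroup of $C_S(x)$ is centric in $\cC_x$ if and
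only if it contains $x$ and is centric in $\cF$. For a centric subgroup $R$ of
$\cF$ we put
\[
k(R) := \sum_{x \in X} \sum_{[U]} \frac{u_x(U)}{|U|},
\]
where $[U]$ runs through the $\cC_x$-conjugacy classes of those subgroups of
$C_S(x)$ that are $\cF$-conjugate to $R$. Then
$\sum_{[R]} k(R) = \sum_{x \in X} \lambda(\cC_x)$. It remains to check that $k$ is
the weighting of $\cF^c$.

Let $P$ be centric in $\cF$, let $U \leq C_S(x)$ and let
$\varphi \in \Hom_{\cF}(P,U)$. Since $x$ centralizes the centric subgroup
$\varphi(P)$, there is a unique $z \in Z(P)$ with $\varphi(z) = x$. Conversely,
let $z \in Z(P)$ and let $x(z) \in X$ represent its class. By (F1) there is a
morphism $\gamma_z: P \to C_S(x(z))$ with $\gamma_z(z) = x(z)$. Its image
$P_z$ is centric in $\cC_{x(z)}$. Precomposition with $\gamma_z$ identifies
$\Hom_{\cC_{x(z)}}(P_z,U)$ with the set of all $\varphi \in \Hom_{\cF}(P,U)$
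such that $\varphi(z) = x(z)$. We thus have
\[
|\Hom_{\cF}(P,U)| = \sum_{z \in Z(P), \ x(z) = x} |\Hom_{\cC_x}(P_z,U)|.
\]
Multiplying by $u_x(U)/|U|$ and summing over $x$ and all $[U]$, we obtain
\[
\sum_{[R]} |\Hom_{\cF}(P,R)| \, k(R)
= \sum_{z \in Z(P)} \Phi(u_{x(z)})(P_z)
= \sum_{z \in Z(P)} \frac{1}{|Z(P_z)|} = 1,
\]
because $P_z \simeq P$. This completes the proof.
\end{proof}

The weighting of $\cF^c$ is in general not supported on the radical subgroups,
as the example in the introduction shows. Nevertheless, its sum depends only on
their outer automorphism groups.

\begin{corollary} \label{cor:radical}
We have
\[
\chi(\cF^c) = -\sum_{[R]}
\frac{\widetilde{\chi}(\cS_p(\Out_{\cF}(R)))}{|\Out_{\cF}(R)|},
\]
where $[R]$ runs through the classes of centric radical subgroups. In particular,
$\chi(\cF^c) \in \Z_{(p)}$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:class-equation} with \eqref{eqn:chi-orbit} and
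Proposition \ref{prop:weighting}.
\end{proof}

\begin{remark} \label{rem:homotopy}
Let $\cF$ be the fusion system of the quaternion group $S$ of order $8$ at $p=2$.
Then $S$ is a terminal object of $\cO(\cF^c)$, so the nerve of this category is
contractible. The objects of $\cF^c$ are $S$ and its three cyclic subgroups of
order $4$. Put $V := \Inn(S) \simeq (\Z/2)^2$. Up to homotopy, the nerve $Y$ of
$\cF^c$ is the union along $BV$ of the mapping cylinders of the three non-trivial
maps $BV \to B(\Z/2)$. In integral homology there is an exact sequence
\[
H_3(Y) \longrightarrow H_2(V)^3 \longrightarrow H_2(V) \oplus H_2(\Z/2)^3.
\]
As $H_2(V) \simeq \Z/2$ and $H_2(\Z/2) = 0$, we have $H_3(Y) \neq 0$. So the two
categories in Theorem \ref{thm:class-equation} need not be homotopy equivalent.
The same example shows that the theorem depends on the choice of objects: the
full subcategories on the centric radical subgroups have Euler characteristics
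$1/4$ and $1$.
\end{remark}

\subsection{A theorem of Frobenius for fusion systems}
Frobenius' theorem states that the number of solutions of $g^m = 1$ in a finite
group $G$ is divisible by $\gcd(m,|G|)$; see \cite{IR}. This number is the sum of
$|G|/|C_G(g)|$ over the conjugacy classes of solutions. For a fusion system,
$\lambda(C_{\cF}(x))$ takes the place of $1/|C_G(x)|$.

\begin{corollary} \label{cor:Frobenius}
If $p^n$ divides $|S|$, then
\[
|S| \sum_{x \in X, \ x^{p^n} = 1} \lambda(C_{\cF}(x)) \in p^n \Z_{(p)}.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:centralizers} the expression is equal to
\[
\sum_{[R]} u_{\cF}(R) \cdot |S:R| \cdot |\{g \in R \mid g^{p^n} = 1\}|.
\]
The product of the last two factors is divisible by $p^n$, by Frobenius' theorem
for the $p$-group $R$. The first factor lies in $\Z_{(p)}$ by Proposition
\ref{prop:weighting}.
\end{proof}

\begin{example}
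Let $S$ be extraspecial of order $7^3$ and exponent $7$, and let $\cF$ be the
exotic fusion system of Ruiz and Viruel \cite{RV} with $|\Out_{\cF}(S)| = 96$.
Apart from $S$, its centric radical subgroups are the eight subgroups of order
$7^2$. They form a single class $[V]$, and
$\Out_{\cF}(V) \simeq \mathrm{SL}_2(7){:}2$. Proposition \ref{prop:weighting}
gives $u_{\cF} = \frac{1}{96}([S] - [V])$. Hence
\[
\chi(\cO(\cF^c)) = 0, \qquad
\lambda(\cF) = \frac{1}{96}\left(\frac{1}{7^3} - \frac{1}{7^2}\right)
= -\frac{1}{16 \cdot 7^3}.
\]
Every non-trivial element of $S$ is conjugate to a fixed generator $z$ of $Z(S)$.
The centralizer $C_{\cF}(z)$ is the fusion system of a semi-direct product of $S$
with a group of order $16$ acting faithfully, so
$\lambda(C_{\cF}(z)) = 1/(16 \cdot 7^3)$. The two terms of the class equation
cancel, and $\chi(\cF^c) = 0$.
\end{example}

\end{document}
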